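\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\pit}{\frac{\pi}{2}}

\title[Area of minimal surfaces in lens spaces]{The optimal area bound for genus two minimal surfaces in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

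\begin{document}

\begin{abstract}
We study how the Choi--Wang area bound depends on the topology of the ambient space. We show that an embedded orientable minimal surface of genus $g\geq1$ in a closed orientable three-manifold with $\Ric\geq 2$ has area at most $C(g)p^{-1/g}$, where $p$ is the order of the first homology group. We then construct twisted analogues of Lawson's surfaces, which descend to genus two surfaces of area comparable to $p^{-1/2}$ in round lens spaces. This determines the optimal exponent in genus two. It also shows that in no genus $g\geq2$ is the area bounded by a fixed multiple of the ambient volume.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns closed embedded minimal surfaces $\Sigma$ in three-manifolds $M$ with $\Ric\geq2$, and especially in the round lens spaces $L(p,q)=\Sph^3/\Z_p$. There are two parameters, the genus $g$ of $\Sigma$ and the order $p$ of $H_1(M;\Z)$. We are interested in the area $|\Sigma|$ when $g$ is fixed and $p$ is large.

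The classical estimate is due to Choi--Wang \cite{CW83}. Their eigenvalue bound, combined with that of Yang--Yau \cite{YY80}, gives $|\Sigma|\leq 8\pi(g+1)$, which is the starting point of the Choi--Schoen compactness theorem \cite{CS85}. This estimate does not decay with $p$, even if one applies it in the universal cover. Improvements of the eigenvalue bound (see \cite{Zh26} for a recent one) affect only the constant.

In low genus, the familiar examples are far smaller. By Brendle's theorem \cite{Br13}, every embedded minimal torus in $L(p,q)$ has area $2\pi^2/p$, which equals the ambient volume. For $q\not\equiv\pm1$, Ketover \cite{Ke22} produced a genus two minimal surface $M_{p,q}\subset L(p,q)$ with
\begin{equation}\label{eq:ketover}
2\pi^2/p<|M_{p,q}|<4\pi^2/p .
\end{equation}
The lifts of these surfaces to $\Sph^3$ thus have bounded area, and his analysis of their limits relies on this. His nonexistence theorem in $L(p,1)$ is likewise stated below the area threshold $4\pi^2/p$. This leads to the following question, although we have not seen it stated in print.

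\begin{question}\label{q:main}
How large can an embedded minimal surface of genus two in $L(p,q)$ be? In particular, does a genus bound in $L(p,q)$ give an area bound for the lift to $\Sph^3$ which is independent of $p$ and $q$?
\end{question}

We find that the correct order of magnitude is $p^{-1/2}$, so the answer to the second part is no. The upper bound holds for arbitrary metrics of positive Ricci curvature:

\begin{theorem}\label{thm:upper}
For each $g\geq1$ there is a constant $C(g)$ with the following property. Let $M^3$ be closed, connected and orientable with $\Ric\geq2$, and let $p=|H_1(M;\Z)|$. Then every closed embedded orientable minimal surface $\Sigma\subset M$ of genus $g$ satisfies
\[|\Sigma|\leq C(g)\,p^{-1/g}.\]
\end{theorem}

The Clifford tori show that the exponent is optimal for $g=1$. The next result shows that it is optimal for $g=2$, even among round metrics.

\begin{theorem}\label{thm:lower}
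For each $g\geq2$ there are round lens spaces $L(p_i,q_i)$ with $p_i\to\infty$, and closed embedded orientable minimal surfaces $\Sigma_i\subset L(p_i,q_i)$ of genus $g$, such that
\[\lim_{i\to\infty}\sqrt{p_i}\,|\Sigma_i|=4\pi(2-\sqrt2)\sqrt{g-1}.\]
For $g=2$ one may take the spaces $L(k^2,k+1)$ with $k\geq4$ even.
\end{theorem}

These areas are comparable to $\Vol(M)^{1/2}$. They therefore also exceed the scale-invariant bound $C\Vol(M)^{2/3}$, which holds for the min-max width when $\Ric\geq0$ \cite{GL17,Sa17}.

There are two main ingredients:

\begin{itemize}
\item An upper bound for the first eigenvalue of an abelian cover of a surface, which is uniform over all metrics on that surface;
\item A two-parameter family of embedded minimal surfaces in $\Sph^3$, whose areas are like those of Lawson's surfaces but whose large cyclic symmetry groups act freely.
\end{itemize}

The use of characters close to the identity to produce small eigenvalues on abelian covers goes back to Randol \cite{Ra74}. The relation with harmonic one-forms appears in Phillips--Sarnak \cite{PS87}, and the Jacobian was studied as a unimodular lattice by Buser--Sarnak \cite{BS94}. For a fixed Riemann surface, the rate $p^{-1/g}$ follows from these ideas and the pigeonhole principle. Our task is to obtain it when the conformal structure degenerates.

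The second ingredient is the following.

\begin{theorem}\label{thm:surfaces}
Let $m,n\geq3$ be odd and let $N=mn+1$. There is a closed embedded minimal surface $\Sigma_{m,n}\subset\Sph^3$ of genus $N+1$ which descends to an embedded orientable surface of genus two in $L(N,m)$. Its area satisfies
\[0\leq|\Sigma_{m,n}|-4\pi\big(m+n-\sqrt{m^2+n^2}\big)\leq3\pi^2 .\]
\end{theorem}

One may picture $\Sigma_{m,n}$ as two helicoids, whose axes are polar great circles, joined along a torus. The construction follows Lawson \cite{La70}: we solve the Plateau problem for a geodesic polygon and reflect the solution through a checkerboard. His quadrilateral is replaced by an octagon, and the walls of the checkerboard are helicoids instead of great spheres. Clifford tori play a similar role in the work of Choe--Soret \cite{CS16}.

As $m\to\infty$ with $n$ fixed, the $\Sigma_{m,n}$ converge to Lawson's immersed surface $\tau_{1,n}$ (Proposition \ref{prop:limits}). Ketover \cite{Ke22} obtained $\tau_{1,2}$ as a limit by min-max methods, and the $\tau_{1,n}$ with $n$ even arise in the work of Bernstein--Ketover \cite{BK26} on surfaces spanning a great circle. We have not determined whether $\Sigma_{3,3}$ is one of the known surfaces of genus $11$ \cite{KPS88,BWW21}.

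\begin{remark}
For $g\geq3$ we do not determine the optimal exponent. Theorems \ref{thm:upper} and \ref{thm:lower} show only that it lies between $1/g$ and $1/2$. We also make no claim about the optimal constant in genus two.
\end{remark}

\subsection{Overview of the paper}

Section \ref{sec:prelim} fixes coordinates on $\Sph^3$ and states the results that we quote. In Section \ref{sec:covers} we prove the eigenvalue estimate and deduce Theorem \ref{thm:upper}. The remaining sections do not depend on it. The surfaces $\Sigma_{m,n}$ are constructed in Section \ref{sec:construction}. In Section \ref{sec:area} we estimate their areas, prove Theorems \ref{thm:surfaces} and \ref{thm:lower}, and describe some limits. Appendix \ref{sec:branch} rules out boundary branch points for our Plateau solution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write points of $\Sph^3\subset\mathbb{C}^2$ as
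\[(z,w)=(\cos s\,e^{i\theta},\ \sin s\,e^{i\varphi}),\qquad s\in[0,\tfrac{\pi}{2}],\]
so that the round metric is $ds^2+\cos^2 s\,d\theta^2+\sin^2 s\,d\varphi^2$. We set $\xi=(\theta,\varphi)$ and $\T=\R^2/2\pi\Z^2$. The loci $s=0$ and $s=\pit$ are great circles, denoted $C_0$ and $C_1$. Fixing $\xi$ and varying $s$ gives a geodesic arc $\gamma_\xi$ from $C_0$ to $C_1$, orthogonal to both.

Every map $\xi\mapsto\pm\xi+\lambda$ induces an isometry of $\Sph^3$ that preserves $s$. In particular, $\xi\mapsto2\lambda-\xi$ induces the half-turn about the great circle containing $\gamma_\lambda$. The translations by $(0,\pi)$ and $(\pi,0)$ induce the half-turns about $C_0$ and $C_1$ respectively. For coprime $p,q$, the lens space $L(p,q)$ is the quotient of $\Sph^3$ by the translation $\frac{2\pi}{p}(1,q)$.

For $(c_1,c_2)\neq0$, the surfaces $\{c_1\theta+c_2\varphi=c\}$ are the spherical \textit{helicoids} of \cite{La70}. They are minimal, since the half-turn about any ruling $\gamma_\xi$ preserves the surface and reverses its normal.

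\subsection{Eigenvalue estimates}

We write $\lambda_1$ for the first nonzero eigenvalue of the Laplacian.

\begin{theorem}[\cite{Fr66,CW83}]\label{thm:cw}
Let $M^3$ be closed, connected and orientable with $\Ric\geq2$. Then every closed embedded orientable minimal surface in $M$ is connected and has $\lambda_1\geq1$.
\end{theorem}

\begin{theorem}[\cite{YY80}]\label{thm:yy}
Every closed connected orientable Riemannian surface $\Sigma$ of genus $g$ satisfies $\lambda_1(\Sigma)|\Sigma|\leq8\pi(g+1)$.
\end{theorem}

\subsection{The Plateau problem}

We need the following special case of the work of Meeks--Yau.

\begin{theorem}[\cite{MY82a,MY82b}]\label{thm:my}
Let $K\subset\Sph^3$ be a convex geodesic tetrahedron, and let $\Gamma\subset\partial K$ be a piecewise smooth Jordan curve which is not contained in a face. Then $\Gamma$ bounds a disc of least area in $K$. Every such disc is an embedded minimal disc whose interior lies in the interior of $K$. Any two such discs either coincide or have disjoint interiors.
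\end{theorem}

Along an open geodesic arc of $\Gamma$, the conformal parametrisation of such a disc is smooth up to the boundary \cite{HH70}. It continues across the arc, as a conformal harmonic map, by the half-turn about that geodesic \cite[Section 3]{La70}.

\section{Eigenvalues of abelian covers}\label{sec:covers}

In this section we prove the following intrinsic estimate. Throughout, $C$ denotes a constant that depends only on $g$.

\begin{proposition}\label{prop:cover}
Let $\Sigma$ be a closed connected oriented Riemannian surface of genus $g\geq1$. Let $\tilde\Sigma\to\Sigma$ be a connected regular cover whose deck group is abelian of order $p$. Then
\[\lambda_1(\tilde\Sigma)\,|\Sigma|\leq Cp^{-1/g}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\tilde M\to M$ be the cover with deck group $H_1(M;\Z)$, which is finite by Myers' theorem. By Theorem \ref{thm:cw}, the preimage $\tilde\Sigma$ of $\Sigma$ is connected and $\lambda_1(\tilde\Sigma)\geq1$. Now apply Proposition \ref{prop:cover}.
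\end{proof}

\subsection{Setup}

Let $E=\lambda_1(\tilde\Sigma)|\Sigma|$, and let $\mu$ be the area measure of $\Sigma$, normalised to have mass one. Lifting a Lipschitz function $f$ to $\tilde\Sigma$ shows that
\begin{equation}\label{eq:poincare}
E\,\Var_\mu(f)\leq\int_\Sigma|df|^2 .
\end{equation}

Let $\Hh\cong\R^{2g}$ be the space of harmonic one-forms on $\Sigma$, with the $L^2$ inner product. Let $\Hh_\Z$ be the lattice of forms with integer periods. The Hodge star is an isometry of $\Hh$, and by Poincar\'e duality the dual lattice of $\Hh_\Z$ is $*\Hh_\Z$. In particular, $\Hh_\Z$ has covolume one.

The deck group is a quotient of $H_1(\Sigma;\Z)$, so its characters form a subgroup $X$ of order $p$ in
\[\Hh/\Hh_\Z=\operatorname{Hom}(H_1(\Sigma;\Z),\R/\Z).\]
Suppose that $a\in\Hh$ represents a nonzero element of $X$, and let $\psi$ be a real Lipschitz function on $\Sigma$. The function $\psi\exp(2\pi i\int a)$ is well defined on $\tilde\Sigma$. It transforms by a nontrivial character, so it has mean zero. Consequently
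\begin{equation}\label{eq:twisted}
E\int_\Sigma\psi^2\,d\mu\leq\int_\Sigma|d\psi|^2+4\pi^2\int_\Sigma\psi^2|a|^2 .
\end{equation}

If $\Hh_\Z$ has a very short vector $v$, then the torus $\Hh/\Hh_\Z$ is very long in the direction $*v$. In that case $X$ need not contain any short nonzero element. The purpose of $\psi$ is to make the direction $*v$ inexpensive.

\subsection{Cutoff functions}

\begin{lemma}\label{lem:cutoff}
Let $v\in\Hh_\Z$ be nonzero and let $t>0$. There is a Lipschitz function $\psi:\Sigma\to[0,1]$ such that
\[\mu\{\psi<1\}\leq\frac{8t}{E},\qquad\int_\Sigma|d\psi|^2\leq4t,\qquad\int_\Sigma\psi^2|v|^2\leq\frac{8\|v\|^4}{t}.\]
\end{lemma}

\begin{proof}
Write $v=dF$ with $F:\Sigma\to\R/\Z$. If $h$ is a piecewise continuous function on $\R/\Z$ with mean zero, then $h(F)\,dF$ is exact. As $*v$ is closed, it follows that for every piecewise continuous $h$,
\begin{equation}\label{eq:uniform}
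\int_\Sigma h(F)|v|^2=\int_\Sigma h(F)\,dF\wedge *v=\|v\|^2\int_{\R/\Z}h .
\end{equation}

The zeros of $v$ are isolated, so $F_*\mu$ has no atoms. By continuity, there is a pair $P$ of antipodal points of $\R/\Z$ which divides it into two closed arcs $I_\pm$ of $F_*\mu$-measure $\frac12$. Set $r=\|v\|^2/t$ and
\[f_\pm=\min\{1,\dist(F,I_\pm)/r\}.\]
By \eqref{eq:uniform} we have $\int|df_\pm|^2\leq2\|v\|^2/r=2t$. On the other hand,
\[\Var_\mu(f_\pm)\geq\mu\{f_\pm=0\}\,\mu\{f_\pm=1\}=\tfrac12\mu\{f_\pm=1\}.\]
So \eqref{eq:poincare} gives $\mu\{f_\pm=1\}\leq4t/E$. Wherever $\dist(F,P)\geq r$, one of $f_\pm$ equals $1$. Hence
\[\mu\{\dist(F,P)\geq r\}\leq8t/E.\]

Now let $\psi$ equal $1$ where $\dist(F,P)\leq r$, equal $0$ where $\dist(F,P)\geq2r$, and be linear in $\dist(F,P)$ in between. The first estimate has just been proved. By \eqref{eq:uniform} we have $\int|d\psi|^2\leq4\|v\|^2/r$ and $\int\psi^2|v|^2\leq8r\|v\|^2$, which are the other two.
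\end{proof}

\subsection{A pigeonhole argument}

\begin{lemma}\label{lem:lattice}
There are constants $t_0\in(0,1)$ and $C_*$, depending only on $g$, for which the following holds. Suppose that $t\leq t_0$ and $p>C_*t^{-g}$. Then there are nonzero $v_1,\dots,v_k\in\Hh_\Z$, with $0\leq k\leq g$, such that some nonzero element of $X$ has a representative
\[a=b+\sum_{j=1}^kc_j\,{*v_j},\qquad\|b\|^2\leq Ct,\qquad|c_j|\leq\frac{Ct}{\|v_j\|^2}.\]
\end{lemma}

\begin{proof}
Choose a reduced basis $v_1,\dots,v_{2g}$ of $\Hh_\Z$ in the sense of \cite{LLL82}. This means that its Gram--Schmidt orthogonalisation $e_i$, with $d_i=\|e_i\|^2$, satisfies
\[v_i=e_i+\sum_{j<i}u_{ij}e_j,\qquad|u_{ij}|\leq\tfrac12,\qquad d_i\leq2d_{i+1}.\]
In particular $d_i\leq\|v_i\|^2\leq Cd_i$. Let $k$ be the largest index with $d_k\leq t$, or $k=0$ if there is none. Let $V$ be the span of $v_1,\dots,v_k$.

For $i,j\leq k$, the integer $\langle v_i,*v_j\rangle$ has absolute value at most $Ct$, so it vanishes if $t_0$ is small. Thus $k\leq g$, and there is an orthogonal decomposition
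\[\Hh=V\oplus Z\oplus *V,\qquad\dim Z=2g-2k .\]

Let $G$ be the Gram matrix of $v_1,\dots,v_k$. Then $G=U\operatorname{diag}(d_i)\,U^T$, where $U$ is lower triangular and unipotent, and the entries of $U$ and $U^{-1}$ are bounded by $C$. Therefore
\begin{equation}\label{eq:gram}
|(G^{-1})_{jl}|=\Big|\sum_{i\geq\max\{j,l\}}\frac{(U^{-1})_{ij}(U^{-1})_{il}}{d_i}\Big|\leq\frac{C}{\|v_j\|^2}.
\end{equation}

Define $\Phi:\Hh\to\R^k$ by $\Phi(a)_j=\langle a,*v_j\rangle$. Its kernel is $V\oplus Z$, and the $*V$-component of $a$ is $\sum c_j\,{*v_j}$ with $c=G^{-1}\Phi(a)$. The forms $*v_j$ are part of a basis of the dual lattice, so $\Phi(\Hh_\Z)=\Z^k$. Let $L$ be the orthogonal projection of $\Hh_\Z\cap\ker\Phi$ to $Z$.

\medskip
\noindent\textbf{Claim:} \textit{$Z/L$ can be covered by $Ct^{-(g-k)}$ balls of radius $\sqrt t$.}
\medskip

\noindent\textit{Proof of claim:} We may assume $k<g$. The subspaces $V$ and $\ker\Phi$ are spanned by lattice vectors, so $L$ is a lattice in $Z$. The lattice $\Hh_\Z\cap V$ has covolume $(\det G)^{1/2}$. The projection of $\Hh_\Z$ to $*V$ is dual to the lattice generated by $*v_1,\dots,*v_k$, so it has covolume $(\det G)^{-1/2}$. The product of these two numbers with the covolume of $L$ is the covolume of $\Hh_\Z$. Hence $Z/L$ has volume one.

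A nonzero vector of $L$ is the projection to $V^\perp$ of an integer combination of the $v_i$ whose last nonzero coefficient has index $i>k$. Its squared length is therefore at least $d_i>t$. It follows that balls of radius $\sqrt t/2$ embed in $Z/L$. Comparing volumes, a maximal $\sqrt t$-separated set has at most $Ct^{-(g-k)}$ points, which proves the claim.
\medskip

Represent each element of $X$ by a form with $\Phi$-value in $[0,1)^k$, and divide $[0,1)^k$ into at most $(2/t)^k$ cubes of side at most $t$. There are at most $C_*t^{-g}$ pairs consisting of such a cube and a ball from the claim. So two distinct elements of $X$ have $\Phi$-values in the same cube and $Z$-components in the same ball.

Let $a$ be the difference of their representatives. Then $|\Phi(a)_j|\leq t$, and \eqref{eq:gram} gives the bound on $c_j$. After subtracting an element of $\Hh_\Z\cap\ker\Phi$, the $Z$-component of $a$ has length at most $2\sqrt t$. After further subtracting an element of $\Hh_\Z\cap V$, its $V$-component has length at most $\sum_{j\leq k}\|v_j\|\leq C\sqrt t$. Neither operation changes $\Phi(a)$ or the class of $a$.
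\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Set $t=(2C_*/p)^{1/g}$. We must show that $E\leq Ct$. If $t>t_0$, this follows from Theorem \ref{thm:yy}, as $\lambda_1(\tilde\Sigma)\leq\lambda_1(\Sigma)$. So we may assume that $t\leq t_0$, and also that $E\geq16gt$.

Take $a$ and $v_1,\dots,v_k$ from Lemma \ref{lem:lattice}. Let $\psi_j$ be the function given by Lemma \ref{lem:cutoff} for $v_j$ and $t$. Set $\psi=\min_j\psi_j$, with $\psi=1$ if $k=0$. Then $\mu\{\psi<1\}\leq8gt/E\leq\frac12$ and $\int|d\psi|^2\leq4gt$. Moreover,
\[\int_\Sigma\psi^2|a|^2\leq C\|b\|^2+C\sum_jc_j^2\int_\Sigma\psi_j^2|v_j|^2\leq Ct+C\sum_j\frac{t^2}{\|v_j\|^4}\cdot\frac{\|v_j\|^4}{t}\leq Ct .\]
Now \eqref{eq:twisted} gives $E/2\leq Ct$.
\end{proof}

\section{Twisted Lawson surfaces}\label{sec:construction}

In this section we construct $\Sigma_{m,n}$ and determine its topology. We fix odd integers $m,n\geq3$ and set $N=mn+1$.

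\subsection{A tilted checkerboard}

Consider the linear coordinates
\[\alpha=m\theta-\varphi,\qquad\beta=\theta+n\varphi\]
on $\R^2$. Their inverse is $\theta=(n\alpha+\beta)/N$, $\varphi=(m\beta-\alpha)/N$. The lines $\alpha\in\pi\Z$ and $\beta\in\pi\Z$ meet in a lattice $\Lambda$. They cut the plane into \textit{squares}
\[\{j\pi\leq\alpha\leq(j+1)\pi,\ \ l\pi\leq\beta\leq(l+1)\pi\},\]
and we call a square \textit{black} if $j+l$ is even.

Let $\Lambda_0=\{\lambda\in\Lambda:\alpha+\beta\in2\pi\Z\}$, and let $\mathcal G$ be the group of maps $\xi\mapsto\pm\xi+\lambda$ with $\lambda\in\Lambda_0$. This group acts transitively on the black squares. The stabiliser of $B=\{0\leq\alpha,\beta\leq\pi\}$ is generated by the point reflection $\sigma$ in the centre of $B$.

As $2\Lambda\subset\Lambda_0$, the group $\mathcal G$ contains the half-turn about $\gamma_\lambda$ for every $\lambda\in\Lambda$. As $m$ and $n$ are odd, we also have $(\pi,0),(0,\pi)\in\Lambda_0$. So $\mathcal G$ contains the half-turns about $C_0$ and $C_1$, and the checkerboard descends to $\T$. There it has $4N$ lattice points and $2N$ black squares.

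In the coordinates $(\theta,\varphi)$, the corners of $B$ are, in cyclic order,
\begin{equation}\label{eq:corners}
\xi_0=(0,0),\quad\xi_1=\tfrac\pi N(1,m),\quad\xi_2=\tfrac\pi N(n+1,m-1),\quad\xi_3=\tfrac\pi N(n,-1).
\end{equation}
They lie one on each side of the rectangle
\[R=\big[0,\tfrac{(n+1)\pi}{N}\big]\times\big[-\tfrac\pi N,\tfrac{m\pi}{N}\big],\]
whose sides have length less than $\pit$. The set $K=\bigcup_{\xi\in R}\gamma_\xi$ is a convex geodesic tetrahedron, with one edge on each of $C_0$ and $C_1$. Away from these two edges we regard $(\theta,\varphi)$ as a map from $K$ to $R$.

Let $\Gamma$ consist of the four \textit{long edges} $\gamma_{\xi_i}$ together with the four \textit{short edges}
\begin{equation}\label{eq:short}
\begin{aligned}
&\theta\in\tfrac\pi N[0,1]\quad\text{and}\quad\theta\in\tfrac\pi N[n,n+1]&&\text{on }C_0,\\
&\varphi\in\tfrac\pi N[-1,0]\quad\text{and}\quad\varphi\in\tfrac\pi N[m-1,m]&&\text{on }C_1.
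\end{aligned}
\end{equation}
The short edges on $C_0$ join $\gamma_{\xi_0}$ to $\gamma_{\xi_1}$ and $\gamma_{\xi_2}$ to $\gamma_{\xi_3}$. Those on $C_1$ join $\gamma_{\xi_1}$ to $\gamma_{\xi_2}$ and $\gamma_{\xi_3}$ to $\gamma_{\xi_0}$. They are pairwise disjoint because $m,n>1$. Thus $\Gamma\subset\partial K$ is a Jordan curve, and indeed a right-angled geodesic octagon. Both $K$ and $\Gamma$ are invariant under $\sigma$.

\subsection{The Plateau solution}

Let $D\subset K$ be a closed least area disc bounded by $\Gamma$, as in Theorem \ref{thm:my}. The proof of the following lemma is standard and is deferred to Appendix \ref{sec:branch}.

\begin{lemma}\label{lem:regular}
Near an interior point of an edge of $\Gamma$, the disc $D$ and its image under the half-turn about that edge form an analytic minimal disc without branch points. Near a vertex, the same holds for the four images of $D$ under the group generated by the half-turns about the two incident edges.
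\end{lemma}

The images of $K$ under $\mathcal G$ overlap, so convexity alone will not give an embedded surface. The next lemma confines $D$ to a smaller region with helicoidal walls.

\begin{lemma}\label{lem:confine}
The functions $\theta,\varphi$ extend continuously to all of $D$. Away from the closed long edges, we have $0<\alpha<\pi$ and $0<\beta<\pi$.
\end{lemma}

\begin{proof}
The disc $D$ meets $C_0\cup C_1$ only in its short edges. Consider a point of a closed short edge on $C_0$. By Lemma \ref{lem:regular}, there are conformal coordinates $(x,y)$ near this point in which $D\subset\{y\geq0\}$ and $w=0$ on $\{y=0\}$. So $w=y\,w_1$ with $w_1$ analytic. Along $\{y=0\}$, the vector $\partial_y$ is nonzero and orthogonal to $C_0$, so $w_1\neq0$ there. Hence $\varphi=\arg w_1$ extends continuously. The same argument applies to $\theta$ along $C_1$. By continuity, $(\theta,\varphi)=\xi_i$ on the closed edge $\gamma_{\xi_i}$.

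Let $f=c_1\theta+c_2\varphi$ be one of $\pm\alpha,\pm\beta$, and note that $c_1,c_2\neq0$. On the long edges, $\alpha$ and $\beta$ take exactly the values $0$ and $\pi$. It therefore suffices to show that $f$ cannot attain its maximum $c$ anywhere else. Since $f$ is analytic and nonconstant in the interior of $D$, it is not constant on any open set.

If the maximum were attained at an interior point, then $D$ would touch the minimal surface $\{f=c\}$ from one side. This contradicts the strong maximum principle.

Suppose it is attained at an interior point of a short edge, say on $C_0$, where $(\theta,\varphi)=(\theta_0,\varphi_0)$. Write $w=e^{i\varphi_0}(x_1+ix_2)$, so that $(\theta,x_1,x_2)$ are local coordinates on $\Sph^3$. Near this point, $D$ and the helicoid $\{f=c\}$ are smooth minimal graphs over $\{x_1\geq0\}$. They are given respectively by
\[x_2=x_1\tan(\varphi|_D-\varphi_0)\qquad\text{and}\qquad x_2=x_1\tan\Big(\frac{c-c_1\theta}{c_2}-\varphi_0\Big).\]
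As $f\leq c$ on $D$, the difference of the two graphing functions does not change sign. It vanishes on $\{x_1=0\}$, and its $x_1$-derivative vanishes at $(\theta_0,0)$. By the Hopf boundary lemma it vanishes identically, which is again a contradiction. The case of $C_1$ is the same, with the roles of $z$ and $w$ exchanged.
\end{proof}

\begin{lemma}\label{lem:symmetric}
We have $\sigma(D)=D$.
\end{lemma}

\begin{proof}
The centre of $B$ is $(\theta_c,\varphi_c)=\frac{\pi}{2N}(n+1,m-1)$. Regard $D$ as a quadrilateral whose vertices are the midpoints of the long edges. By \eqref{eq:corners} and \eqref{eq:short}, the function $\theta-\theta_c$ is negative on one side and positive on the opposite side. The same holds for $\varphi-\varphi_c$ on the other two sides.

By the Poincar\'e--Miranda theorem, both functions vanish at some point of $D$, which must be an interior point. This point is fixed by $\sigma$. So the least area discs $D$ and $\sigma(D)$ share an interior point, and they coincide by Theorem \ref{thm:my}.
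\end{proof}

\subsection{The closed surface}

We define
\[\Sigma_{m,n}=\bigcup_{h\in\mathcal G}h(D).\]
By Lemma \ref{lem:symmetric}, this union contains exactly one disc $D_{B'}$ for each of the $2N$ black squares $B'$ of $\T$.

\begin{proposition}\label{prop:embedded}
$\Sigma_{m,n}$ is a closed embedded minimal surface of genus $N+1$. For every divisor $p$ of $N$, it descends to an embedded orientable minimal surface of genus $1+N/p$ in $L(p,m)$.
\end{proposition}

\begin{proof}
There are finitely many discs, each compact and embedded. In view of Lemma \ref{lem:regular}, embeddedness follows once we identify the discs through each point $P\in\Sigma_{m,n}$.

First suppose that $P\notin C_0\cup C_1$, so that $P$ determines a point $\xi\in\T$. By Lemma \ref{lem:confine} there are two possibilities. If $\xi$ is interior to a black square, then $P$ is an interior point of the corresponding disc and lies on no other. Otherwise $\xi$ is a lattice point, and $P$ lies only on the discs of the two black squares with corner $\xi$. These are exchanged by the half-turn about $\gamma_\xi$.

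Now suppose that $P=(e^{i\theta},0)\in C_0$. The short edges of $D_{B'}$ on $C_0$ are the $\theta$-projections of the two sides of $B'$ on which $\alpha$ is constant. Each such side belongs to exactly one black square. Together these sides make up the set
\[\{\alpha\in\pi\Z\}=\{\varphi\equiv m\theta\bmod\pi\}\subset\T,\]
which covers the $\theta$-circle twice. Its two sheets are exchanged by the half-turn about $C_0$. On this set $\beta\equiv N\theta\bmod\pi$, so its lattice points are precisely those with $\theta\in\frac\pi N\Z$.

Consequently, if $\theta\notin\frac\pi N\Z$, then $P$ lies on exactly two discs, which are exchanged by the half-turn about $C_0$. If $\theta\in\frac\pi N\Z$, then $P$ is a vertex of exactly four discs. These are permuted transitively by the group generated by the half-turns about $C_0$ and $\gamma_{(\theta,m\theta)}$. The same reasoning applies on $C_1$, using $\{\beta\in\pi\Z\}=\{\theta\equiv-n\varphi\bmod\pi\}$.

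Thus $\Sigma_{m,n}$ is a closed embedded minimal surface. It is orientable as it lies in $\Sph^3$, and connected by Theorem \ref{thm:cw}. It is tiled by $2N$ octagons, four of which meet at each vertex. Hence
\[\chi(\Sigma_{m,n})=4N-8N+2N=-2N.\]

Finally, let $\tau$ be the translation by $2\xi_1=\frac{2\pi}{N}(1,m)$. It is the product of the half-turns about $\gamma_{\xi_0}$ and $\gamma_{\xi_1}$. Each of these preserves $\Sigma_{m,n}$ and exchanges its two sides, so $\tau$ preserves each side. The deck group of $L(p,m)$ is generated by $\tau^{N/p}$. The quotient surface is therefore embedded and two-sided, hence orientable, with Euler characteristic $-2N/p$.
\end{proof}

\section{Areas and limits}\label{sec:area}

In this section we estimate $|\Sigma_{m,n}|$ by slicing with the tori $\{s=\text{const}\}$, and then discuss some consequences.

\subsection{The area estimate}

Set
\[\ell_0(s)=\sqrt{\cos^2s+m^2\sin^2s},\qquad\ell_1(s)=\sqrt{n^2\cos^2s+\sin^2s},\]
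and let $\ell=\min\{\ell_0,\ell_1\}$. In the flat metric of the torus at height $s$, the sides of $B$ have lengths $\frac\pi N\ell_0(s)$ and $\frac\pi N\ell_1(s)$. The function $\ell_0$ is increasing and $\ell_1$ is decreasing. They agree at the height $s_0$ given by $\tan^2s_0=(n^2-1)/(m^2-1)$.

\begin{proposition}\label{prop:area}
We have
\[0\leq|\Sigma_{m,n}|-4\pi\int_0^{\pi/2}\ell\,ds\leq\pi^2\sin2s_0 .\]
\end{proposition}

\begin{proof}
For almost every height $s$, the corresponding level set in $D$ contains two disjoint arcs, which between them have one endpoint on each long edge. Since $D$ is a disc, each arc joins consecutive long edges. Each therefore has length at least $\frac\pi N\ell(s)$. As $|\nabla s|\leq1$, the coarea formula gives
\[|D|\geq\frac{2\pi}{N}\int_0^{\pi/2}\ell\,ds .\]

For the upper bound, consider the following five pieces of $\bigcup_{\xi\in B}\gamma_\xi$:
\begin{itemize}
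\item the two strips on which $\alpha\in\{0,\pi\}$ and $s\leq s_0$;
\item the square on which $s=s_0$;
\item the two strips on which $\beta\in\{0,\pi\}$ and $s\geq s_0$.
\end{itemize}
One strip is attached to each side of the square, so their union is a piecewise smooth disc in $K$ bounded by $\Gamma$. Since $B$ has area $\pi^2/N$ with respect to $d\theta\,d\varphi$, we obtain
\[|D|\leq\frac{2\pi}{N}\int_0^{\pi/2}\ell\,ds+\frac{\pi^2}{N}\cos s_0\sin s_0 .\]
The result follows, as $|\Sigma_{m,n}|=2N|D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
We have $0\leq\ell(s)-\min\{m\sin s,n\cos s\}\leq1$ and
\[\int_0^{\pi/2}\min\{m\sin s,n\cos s\}\,ds=m+n-\sqrt{m^2+n^2}.\]
The theorem now follows from Propositions \ref{prop:embedded} and \ref{prop:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $k\geq4$ be a multiple of $2(g-1)$. Take $m=k+1$ and $n=k-1$, so that $N=k^2$, and let $p=k^2/(g-1)$. By Proposition \ref{prop:embedded}, $\Sigma_{m,n}$ descends to a surface of genus $g$ in $L(p,k+1)$. By Theorem \ref{thm:surfaces}, the area of this surface is
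\[\frac{4\pi(2-\sqrt2)k+O(1)}{p}=4\pi(2-\sqrt2)\sqrt{\frac{g-1}{p}}+O(p^{-1}).\qedhere\]
\end{proof}

The estimate is already effective for small $m,n$. For instance, the following applies to $L(26,5)$.

\begin{corollary}
If $m,n\geq5$ are odd, then $L(mn+1,m)$ contains two embedded minimal surfaces of genus two with different areas.
\end{corollary}

\begin{proof}
The function $\ell$ is nondecreasing in $m$ and $n$. By Proposition \ref{prop:area} and the triangle inequality for vector-valued integrals,
\begin{align*}
|\Sigma_{m,n}|&\geq8\pi\int_0^{\pi/4}\sqrt{\cos^2s+25\sin^2s}\,ds\\
&\geq8\pi\sqrt{\tfrac12+25\big(1-\tfrac1{\sqrt2}\big)^2}>40>4\pi^2 .
\end{align*}
By \eqref{eq:ketover}, the quotient of $\Sigma_{m,n}$ has larger area than Ketover's surface $M_{N,m}$.
\end{proof}

\subsection{Limits}

To close, we describe the limits of the area measures. In the second case below, the normalised limit is diffuse.

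\begin{proposition}\label{prop:limits}
The following hold in the sense of weak convergence of measures.
\begin{enumerate}[(a)]
\item If $n$ is fixed and $m\to\infty$, then the area measure of $\Sigma_{m,n}$ converges to that of $\tau_{1,n}=\{\operatorname{Im}(zw^n)=0\}$, with multiplicity one.
\item If $m,n\to\infty$ and $m/n\to c\in(0,\infty)$, then the normalised area measure of $\Sigma_{m,n}$ converges to a multiple of $\min\{c\sin s,\cos s\}\,ds\,d\theta\,d\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ be the measure $\frac\pi N\ell(s)\,ds$ on the union of the $4N$ arcs $\gamma_\lambda$, $\lambda\in\Lambda/2\pi\Z^2$. Its total mass is $|\nu|=4\pi\int\ell\,ds$.

From each level arc in the proof of Proposition \ref{prop:area}, keep the two end portions of length $\frac{\pi}{2N}\ell(s)$. Each lies within distance $\delta=\pi/\max\{m,n\}$ of its endpoint on a long edge. Integrating arclength on these portions against $ds$, and summing over the discs, gives a measure of mass $|\nu|$. By the coarea formula, it is dominated by the area measure. Each long edge lies on two discs, so for a continuous function $f$ with modulus of continuity $\omega$,
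\[\Big|\int_{\Sigma_{m,n}}f-\int f\,d\nu\Big|\leq\omega(\delta)\,|\nu|+\pi^2\sin(2s_0)\sup|f| .\]

In case (a), $|\nu|$ is bounded, $s_0\to0$, and $\ell\to\ell_1$ boundedly. At height $s$, the lattice points lie along $\{\beta\in\pi\Z\}$ with spacing $\frac\pi N\ell_1(s)\to0$. So $\nu$ converges to the area measure of $\tau_{1,n}$.

In case (b), $|\nu|\to\infty$ and $\ell/n\to\min\{c\sin s,\cos s\}$. The diameter of the squares tends to zero, so the lattice points equidistribute in $\T$, and the claim follows.
\end{proof}

\appendix

\section{Absence of boundary branch points}\label{sec:branch}

In this appendix we prove Lemma \ref{lem:regular}. Arguments of this kind go back to Lawson \cite[Section 4]{La70}.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $u$ be a conformal parametrisation of $D$, so that $\Delta u=-|\nabla u|^2u$. Each edge of $\Gamma$ lies in a face of $K$. Let $f$ be a linear function which vanishes on that face and is positive inside $K$. Then $f\circ u$ is positive and superharmonic in the interior, and vanishes on the edge. By the Hopf lemma, $\nabla u\neq0$ along the open edge. So the extension of $u$ by reflection is an immersion there.

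Now consider a vertex $P$. Choose a conformal coordinate $\zeta$ in which a neighbourhood of $P$ in $D$ is a quarter disc, with the two edges on the coordinate axes. The edges are orthogonal, so their half-turns commute. Reflection therefore extends $u$ to a conformal harmonic map of finite energy on a punctured disc. The singularity is removable \cite[Theorem 3.6]{SU81}, and the extended map is analytic. By the equation and conformality,
\[u(\zeta)=P+\operatorname{Re}(A\zeta^d)+O(|\zeta|^{d+1})\]
for some $d\geq1$ and some nonzero $A\in\mathbb{C}^4$ with $A\cdot A=0$.

The two halves of the real axis are mapped to opposite geodesic rays from $P$, so $d$ is odd. Suppose that $d\geq3$. Then the leading term maps the quadrant onto a planar sector of angle at least $3\pi/2$. The tangent cone of $K$ at $P$ is convex and contains this sector, so it contains a plane. But $P$ lies on an edge of $K$, so this cone is contained in a wedge of angle less than $\pi$, which is a contradiction. Hence $d=1$.
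\end{proof}

\end{document}
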